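\documentclass[11pt,oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dia}{\Diamond}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The number of alternating tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the prime, connected, alternating tangles, up to isotopy rel.\ boundary and symmetry, for every crossing number and every number of arcs. We do the same for the diameter-prime ones. For each number of arcs the generating function is algebraic and explicit. This extends the counts of McKay and Meier from $14$ crossings to all crossing numbers. We also determine the asymptotics of these counts, and we remove the dihedral ambiguity from the flyping theorem for tangles.
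\end{abstract}

\maketitle

\section{Introduction}

This paper determines the number $N(c,n)$ of prime, connected, alternating tangles with crossing number $c$ and $n\geq2$ arc-components, and the number $N_1(c,n)$ of these that are diameter-prime. Circle-components are allowed, and tangles are taken up to isotopy rel.\ boundary and symmetry; the definitions are recalled in Section~\ref{sec:anatomy}. Write $N(c)$ and $N_1(c)$ for the sums over $n$. McKay and Meier~\cite[Theorem~1.1]{MM} found these numbers for $c\leq14$ by generating about ten billion tangles. We give a formula that holds for all $c$ and $n$.

The formula is built from the following series. Let $t(x)=x+3x^2+10x^3+39x^4+\cdots$ be the solution without constant term of
\begin{equation}\label{eq:t}
\frac{t}{(1+t)^3}=\frac{2x}{(1-x)(1+t-t^2)}-x,
\end{equation}
and put $t_d=t(x^d)$ and $\Delta=(1-x^2)(1+t_2-t_2^2)$. Let
\[
C(z)=z^2(1+s)(1-t_2s),\qquad\text{where }s=t_2z^2(1+s)^3.
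\]
This is a power series in $x$ whose coefficients are polynomials in $z$. We will see that there are unique power series $\alpha,\beta,U,V,z_1,z_2$ in $x$, with constant terms $0,0,1,1,1,0$, such that
\begin{gather}
\alpha=\frac{x}{(1-x)U}+\frac{x(V-xU)}{\Delta}-x,\qquad
\beta=\frac{2x(U-xV)}{\Delta}-x,\label{eq:ab}\\
V=1+2t_2+\beta(1+t_2)^2,\label{eq:V}\\
C(z_1)-z_1=C(z_2)-z_2=\alpha U,\qquad z_1z_2=-\alpha(1+\alpha U).\label{eq:roots}
\end{gather}
Put
\begin{equation}\label{eq:YE}
Y(z)=\frac{C(z)-z-\alpha U}{z^2-(z_1+z_2-\alpha)z-\alpha-\alpha C(z)},\qquad
E(z)=\frac{xC(z)-zC(x)}{z-x}.
\end{equation}
Finally, regard $s$ and $t$ as indeterminates, let $\Lambda$ be $1+s$ or $(1-ts)^{-1}$, and define polynomials in $t$ by
\begin{align*}
a_n'(t)&=(1-2t)\,t^{n-2}\,[s^{n-2}]\,(1+s)^{n-3}\Lambda^{2n},\qquad a_n(0)=0,\\
b_n(t)&=2t^n\,[s^{n-1}]\,(1+s)^{n-1}\Lambda^{2n},\\
e_n(t)&=t^j\,[s^j]\,(1+s)^{j-1}\Lambda^{n},\qquad j=\lfloor(n-1)/2\rfloor .
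\end{align*}

\begin{theorem}\label{thm:counts}
Take $\Lambda=1+s$ and
\[
M(w)=w^2Y(w)-C(w)+\frac{wE(w)}{1-E(w)}.
\]
Then for every $n\geq2$, with $\varphi$ denoting Euler's function,
\begin{equation}\label{eq:main}
\begin{split}
4n\sum_{c}N(c,n)x^c={}&a_n(t_1)+\sum_{d\mid n,\ d\geq2}\varphi(d)\,b_{n/d}(t_d)
+\bigl(\one_{n\ \mathrm{odd}}+\one_{n\ \mathrm{even}}\,\beta(1+t_2)^2\bigr)e_n(t_2)\\
&+\one_{n\equiv2\ (\mathrm{mod}\ 4)}\,2x(1+t_4)\,e_{n/2}(t_4)+n\,[w^n]M(w).
\end{split}
\end{equation}
The same formula gives $N_1(c,n)$ if we take $\Lambda=(1-ts)^{-1}$ and
\[
M(w)=z^2Y(z)-C(z)+z-w+wE(z),\qquad\text{where }w=C(z)/z.
\]
For each $n$ both generating functions are algebraic. The numbers $N(c,n)$, $N_1(c,n)$, $N(c)$ and $N_1(c)$ can be computed in time polynomial in $c$.
\end{theorem}

Table~\ref{tab:totals} shows the values of the formula at $c=14$, where they agree with~\cite{MM}, and at $c=15$.

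\begin{table}[ht]
\begin{tabular}{r|r|r|r}
$c$&diameter-prime&diameter-composite&total\\\hline
14&72785328&8793230400&8866015728\\
15&446353057&74658755722&75105108779
\end{tabular}
\medskip
\caption{Values given by Theorem~\ref{thm:counts}.}\label{tab:totals}
\end{table}

The proof applies Burnside's lemma to flype classes of disk-quadrangulations. There are two difficulties. First, a symmetric flype class need not have a symmetric member. We show that symmetric classes can nevertheless be counted as symmetric quadrangulations with corrected face weights, although the corrections for reflections and for half-turns are coupled. Second, we need the number of simple quadrangulations of a polygon that have a mirror symmetry. We obtain it from a linear equation in one catalytic variable.

The method also determines how the census grows.

\begin{theorem}\label{thm:growth}
The following hold as $c\to\infty$.
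\begin{enumerate}
\item $N(c)\sim\kappa\,c^{-5/2}\gamma^c$ and $N_1(c)\sim\kappa_1c^{-5/2}\gamma_1^c$. Here $\gamma=9.953\ldots$ and $\gamma_1=7.126\ldots$ are explicit algebraic numbers, $\kappa\approx0.0815$, and $\kappa_1\approx0.0835$.
\item Uniformly over the whole range $2\leq n\leq c+1$, and with $\Lambda=1+s$,
\[
N(c,n)=\frac{1+O(0.99^c)}{4n}\,[x^c]\,a_n(t(x)).
\]
\item There are constants $\kappa_0,\lambda>0$ and $9.4<\gamma_0<\gamma$ such that, for each fixed $k\geq0$, the number of tangles counted by $N(c)$ that have exactly $k$ circle-components is asymptotic to
\[
\kappa_0\,\frac{(\lambda c)^k}{k!}\,c^{-5/2}\gamma_0^c .
\]
\end{enumerate}
\end{theorem}

The detailed tables of~\cite{MM} also record $k$. For that refinement we have only the asymptotic statement (3), and no exact formula.

Our last result sharpens~\cite[Theorem~1.2(1)]{MM}, where the conclusion is obtained only up to a dihedral symmetry of the ball.

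\begin{theorem}\label{thm:flype}
Two reduced, alternating diagrams of the same prime tangle are related by flypes that fix the boundary.
\end{theorem}

\subsection{Historical notes}

Before~\cite{MM}, Bogdanov, Meshkov, Omelchenko and Petrov~\cite{BMOP} had generated these tangles through $12$ crossings. Generating functions were known when the endpoints are labeled, that is, when symmetry is ignored. Sundberg and Thistlethwaite~\cite{ST} treated $n=2$, and proved a flyping theorem for that case. Zinn-Justin and Zuber~\cite{ZZ} and Zinn-Justin~\cite{ZJ} recast the count using matrix integrals, and the idea of absorbing flypes into the weight of a crossing comes from their work. Equation~\eqref{eq:t}, and the term $a_n(t_1)$ for $\Lambda=1+s$, appear in~\cite{ZJ} in another parametrization, together with the asymptotics of that term for fixed $n$. We extend their idea to classes with a prescribed symmetry.

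Brown~\cite{Br} counted simple disk-quadrangulations, without flypes, both rooted and up to rotation. Thus Section~\ref{sec:rot} rederives known counts in the form that we need. For quotients and decompositions of symmetric quadrangulations, see also~\cite{AFP,Fu}. The extreme case $c=n-1$ of Theorem~\ref{thm:counts} concerns dissections of a polygon and is due to Harary, Palmer and Read~\cite{HPR}. Kunz-Jacques and Schaeffer~\cite{KS} showed that symmetry is asymptotically negligible for alternating links.

\section{Quadrangulation anatomy}\label{sec:anatomy}

We use the terminology of~\cite{MM}. A tangle in $\B^3$ has its $2n$ endpoints equally spaced on the equator, and a \emph{symmetry} is one of the $8n$ isometries that preserve this set. The tangle is \emph{prime} if each sphere meeting it twice encloses only an unknotted arc. It is \emph{connected} if no vertical disk disjoint from it separates its components. It is \emph{diameter-prime} if each vertical disk meeting it once cuts off an unknotted arc.

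A \emph{quadrangulation} is a simple plane graph drawn in a regular $2n$-gon with labeled sides, $n\geq2$, such that the sides form its boundary cycle and every face is bounded by a $4$-cycle. It is taken up to isotopy rel.\ boundary. It is bipartite, so we may speak of the two colors of its vertices. A \emph{chord} is a non-boundary edge with both ends on the boundary. The dihedral group of order $4n$ acts on quadrangulations.

A quadrangulation with $n=2$ is a \emph{square}. We draw it with corners at the north, east, south and west, and we write $\dia$ for the square with one face. Let $h$ be the reflection exchanging north and south, let $v$ be the reflection exchanging east and west, and let $r=hv$ be the half-turn. The \emph{horizontal sum} $A+B$ is formed by gluing the two eastern sides of $A$ to the two western sides of $B$. A \emph{vertical sum} is a horizontal sum turned through a right angle. A \emph{flype} replaces a square $\dia+A$ bounded by some $4$-cycle with $hA+\dia$, or conversely.

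All the topology that we need is in the following statement.

\begin{theorem}[{\cite[Theorems~1.2, 3.8, 3.10 and Section~4]{MM}}]\label{thm:MM}\leavevmode
\begin{enumerate}
\item Let $D$ be a reduced, alternating diagram of a prime tangle. Another diagram $D'$ of that tangle has the same number of crossings if and only if it is reduced and alternating. In that case $D'$ is obtained from $D$ by flypes and an orientation-preserving symmetry.
\item A tangle with an alternating diagram is prime if and only if the diagram is. If it is prime, it is connected if and only if the diagram is.
\item Planar duality matches the projections of prime, connected, reduced, alternating diagrams with quadrangulations, and flypes with flypes. The number $N(c,n)$ counts the dihedral orbits of flype classes of quadrangulations of the $2n$-gon with $c$ faces, and $N_1(c,n)$ counts the chordless ones.
\end{enumerate}
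\end{theorem}

\subsection{Blocks, skeletons and sums}

The decompositions in this subsection are standard for squares; compare~\cite{ST}.

\begin{lemma}\label{lem:cross}
Let $Z$ be a $4$-cycle, a chord, or a path of length two joining opposite corners of a square. Suppose a $4$-cycle $Z'$ has edges strictly on both sides of $Z$. Then $Z\cap Z'$ consists of two vertices of the same color. In particular, $Z$ is not a chord.
\end{lemma}

\begin{proof}
On each side of $Z$, the cycle $Z'$ contains a path that meets $Z$ exactly in its two ends. The graph is simple and bipartite, so no edge outside $Z$ joins two vertices of $Z$. Hence both paths have length two, and together they form $Z'$.
\end{proof}

The chords cut a quadrangulation into chordless \emph{blocks}, which are arranged in a tree. By Lemma~\ref{lem:cross}, each flype takes place inside a block.

A square is a horizontal sum exactly when its north and south corners have a common interior neighbor. By planarity and the coloring, it cannot then be a vertical sum as well. A square is \emph{polyhedral} if it is neither $\dia$ nor a sum. A $4$-cycle is \emph{proper} if it is not the boundary, and a quadrangulation is \emph{irreducible} if each proper $4$-cycle bounds a face.

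\begin{lemma}\label{lem:skeleton}
For $n\geq3$, filling the faces of irreducible quadrangulations with arbitrary squares produces every quadrangulation exactly once. Filling irreducible polyhedral squares produces exactly the polyhedral squares, each once. In both cases a flype class consists of one irreducible \emph{skeleton} and a flype class of squares for each face. The chords are those of the skeleton.
\end{lemma}

\begin{proof}
Suppose that the disks bounded by two proper $4$-cycles overlap and are not nested. By Lemma~\ref{lem:cross}, their union is a sum. So if $n\geq3$, or if we are in a polyhedral square, the union is again bounded by a proper $4$-cycle. The maximal such disks therefore have disjoint interiors, and emptying them leaves an irreducible quadrangulation.

A filled square is a sum if its skeleton is. Conversely, suppose its skeleton is polyhedral. A common interior neighbor of two opposite corners would have to lie inside a face of the skeleton containing both corners. The other two vertices of this face would then be the other two corners, so the skeleton would be $\dia$. Thus a filled polyhedral square is polyhedral.

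Now take any filling. By the first paragraph, a maximal disk is a union of faces of the skeleton. By irreducibility it is a single face, and this proves uniqueness. A flype is supported on a sum, so it takes place inside one filled face. Finally, squares have no chords, so filling creates none.
\end{proof}

\begin{lemma}\label{lem:sum}
Flypes preserve the four kinds of square: $\dia$, horizontal sum, vertical sum and polyhedral. The flype classes of squares correspond bijectively to the symbols
\[
(m;B_1,\dots,B_j)=\underbrace{\dia+\dots+\dia}_{m}+B_1+\dots+B_j,\qquad m+j\geq1,
\]
where each $B_i$ is a class of vertical sums or of polyhedral squares. Moreover,
\begin{align*}
h(m;B_1,\dots,B_j)&=(m;hB_1,\dots,hB_j),\\
g(m;B_1,\dots,B_j)&=(m;h^mgB_j,\dots,h^mgB_1)\qquad(g=v,r).
\end{align*}
\end{lemma}

\begin{proof}
Cut a square along all paths of length two from north to south. This writes it uniquely as a sum of squares that are not horizontal sums. By Lemma~\ref{lem:cross}, a $4$-cycle lies in one summand or bounds a run of consecutive summands. So a flype either acts inside a summand, or moves a summand $\dia$ across a run and applies $h$ to each member of the run. Together with Lemma~\ref{lem:skeleton}, this shows that the four kinds are preserved.

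To each summand other than $\dia$, apply $h$ once for every summand $\dia$ on its right. The resulting sequence of classes, and the number $m$ of summands $\dia$, are unchanged by flypes. They determine the class, because every $\dia$ can be flyped to the left end. The two formulas follow by applying the symmetry and then flyping every $\dia$ back to the left.
\end{proof}

\subsection{Flyping rel.\ boundary}

\begin{proof}[Proof of Theorem~\ref{thm:flype}]
Call the diagrams $D$ and $D'$, and suppose first that $D$ is connected. Number the endpoints $1,\dots,2n$. Around endpoint $j$ add $j$ nested short arcs, which we call \emph{bars}, each crossing the strand that ends at $j$ once. Choose the new crossings so that the resulting diagram $D^+$ is alternating. Add the same bars to $D'$ to obtain $D'^+$.

The dual of $D^+$ is the dual of $D$ with a row of $j$ faces attached to side $j$. It is simple, so $D^+$ is a reduced diagram of a prime tangle. The diagram $D'^+$ represents the same tangle and has the same number of crossings. By Theorem~\ref{thm:MM}(1), it is obtained from $D^+$ by flypes and an orientation-preserving symmetry $g$.

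Flypes preserve the pairing of the endpoints by arc-components, so $g$ preserves it too. The ends of a bar interlace exactly one other pair, while the ends of an original arc interlace at least two. So $g$ permutes the original endpoints. These are surrounded by different numbers of bars, so $g$ fixes them all, and $g$ is the identity. Each added face is a block by itself. Hence all the flypes take place in $D$, and they carry $D$ to $D'$.

In general, $D$ is prime and has the minimal number of crossings. So each component of its projection is a crossingless arc or a prime, connected, reduced diagram. By Theorem~\ref{thm:MM}(2), the strands of a component of the second kind form a connected tangle, so they lie in a single component of $D'$. The same holds with $D$ and $D'$ exchanged. The components therefore correspond, and we apply the connected case to each one.
\end{proof}

\section{Symmetric flype classes}\label{sec:classes}

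Let $q_n$ count quadrangulations of the $2n$-gon with weight $y$ per face. Put $q_1=1$, which accounts for a single edge regarded as a $2$-gon. Brown~\cite{Br} proved that
\[
[y^c]q_n=\frac{3\,(3n-2)!}{(n-2)!\,(2n-1)!}\cdot\frac{(3c-1)!}{(c-n+1)!\,(2c+n)!}\qquad(2\leq n\leq c+1).
\]
Define $t$ and $s$ by $t=y(1+t)^3$ and $s=tz^2(1+s)^3$, and let $\tau_m=\binom{3m}{m}/(2m+1)$. By Lagrange inversion, Brown's formula is equivalent to
\begin{equation}\label{eq:Brown}
q_n=\tau_{n-1}t^{n-1}\Bigl(1-\frac{2(n-1)}{n}\,t\Bigr),\qquad
C(z):=\sum_{n\geq1}q_nz^{2n}=z^2(1+s)(1-ts).
\end{equation}
In particular $q_2=t-t^2$. The series $C$ of the introduction is the case $t=t_2$.

Let $g$ be a symmetry of the $2n$-gon, of order $d$. Let $\Phi_g(x)$ count the $g$-invariant flype classes by faces. For squares we write $F_g$ in place of $\Phi_g$, and we put
\[
F=F_1,\qquad U=1+F_v=1+F_h,\qquad V=1+F_r.
\]
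For $g\neq1$, each face of a $g$-invariant quadrangulation is either invariant or lies in an orbit of size $d$. Let $\Psi_g(y,\omega)$ count the $g$-invariant quadrangulations, with weight $y$ per orbit of size $d$ and weight $\omega$ per invariant face. For $g=1$, every face has weight $y$. We call a reflection a \emph{vertex reflection} if its axis passes through corners of the polygon, and an \emph{edge reflection} otherwise.

\begin{proposition}\label{prop:weights}
Let $y(x)=t(x)/(1+t(x))^3$, with $t(x)$ as in~\eqref{eq:t}. Then $F=t(x)-t(x)^2$, and for all $n$ and $g$,
\[
\Phi_g(x)=\Psi_g\bigl(y(x^d),\omega_g\bigr).
\]
Here $\omega_g=x$ for quarter-turns and edge reflections, $\omega_g=\alpha$ for vertex reflections, and $\omega_g=\beta$ for the half-turn, where $\alpha$ and $\beta$ are given by~\eqref{eq:ab}. The same identity holds when both sides are restricted to chordless quadrangulations.
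\end{proposition}

\begin{proof}
We first choose the weights so that the identity holds for squares. There is a unique series $y(x)$ without constant term that makes $q_2=F$. For each symmetry $g\neq1$ of the square there is then a unique $\omega_g$ without constant term such that $\Psi_g(y(x^d),\omega_g)=F_g$, since the coefficient of $y^0\omega^1$ in $\Psi_g$ is $1$.

Now let $n\geq3$. If $g\neq1$ preserves a face, then $g$ is of one of the four listed kinds, and it acts on that face as a symmetry $\bar g$ of the same kind. Let $S_g$ be the restriction of $\Psi_g$ to irreducible quadrangulations. By Lemma~\ref{lem:skeleton}, both $\Phi_g$ and $\Psi_g(y(x^d),\omega_{\bar g})$ equal $S_g(F(x^d),F_{\bar g}(x))$. Restricting to chordless skeletons gives the chordless version.

It remains to compute the weights. For squares, the argument just given shows that the polyhedral parts of $F_g$ and $\Psi_g$ agree. Hence
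\begin{equation}\label{eq:compare}
\omega_g=x+(\text{series of invariant classes of sums})-(\text{weighted series of invariant sums}),
\end{equation}
where $\omega_1$ means $y(x)$. Quarter-turns and edge reflections exchange horizontal and vertical sums, so for them $\omega_g=x$.

For $g\in\{1,h,v,r\}$, let $H_g$ count the $g$-invariant classes that are neither $\dia$ nor horizontal sums. Let $I_g$ be the weighted series of the $g$-invariant squares that are not horizontal sums. The two totals agree, so horizontal sums contribute $\delta_g=I_g-x-H_g$ to the right side of~\eqref{eq:compare}. We now count classes by Lemma~\ref{lem:sum}, and squares by their summands. For $g=1,h$ this gives
\begin{equation}\label{eq:H1}
1+F_g=\frac1{(1-x)(1-H_g)}=\frac1{1-I_g},
\end{equation}
so $\delta_g=-xH_g$.

For $g=v,r$, an invariant symbol consists of pairs of summands $\dia$, pairs $B_i,B_{j+1-i}$, at most one further $\dia$, and at most one middle term. The middle term is $g$-invariant if $m$ is even and $hg$-invariant if $m$ is odd. By~\eqref{eq:H1}, the pairs contribute $1+F(x^2)$. Therefore
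\begin{equation}\label{eq:H2}
\frac{1+F_g}{1+F(x^2)}=1+H_g+x(1+H_{hg})=1+I_g,
\end{equation}
so $\delta_g=xH_{hg}$.

A quarter-turn carries vertical sums to horizontal sums and conjugates $h$ to $v$. So~\eqref{eq:compare} becomes
\begin{equation}\label{eq:positive}
y(x)=x(1-2H_1),\qquad \omega_v=x(1-H_h+H_r),\qquad\omega_r=x(1+2H_v).
\end{equation}
By~\eqref{eq:H1} and $q_2=t-t^2$, the first of these equations is~\eqref{eq:t}. Solving~\eqref{eq:H2} gives $1+H_v=(U-xV)/\Delta$ and $1+H_r=(V-xU)/\Delta$. Together with~\eqref{eq:H1}, this turns the other two equations into~\eqref{eq:ab}.
\end{proof}

\section{Symmetric quadrangulations}\label{sec:quads}

We now compute $\Psi_g$. Until they are specialized, $y$, $t$, $s$ and $C$ are as in~\eqref{eq:Brown}.

\subsection{Rotations}\label{sec:rot}

A \emph{centered map of type} $p\in\{0,1,2\}$ is a connected plane map with a marked corner in the outer face and a distinguished \emph{center}. The center is a vertex if $p=0$, and an inner face of degree $p$ otherwise. All other inner faces have degree four and weight $y$. Loops and parallel edges are allowed. By parity, every loop encloses the center.

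A \emph{lens} is a pair of edges with the same ends such that the center is not in the interior of the region between them. Let $J_p(z)$ count the lens-free centered maps of type $p$ that are bounded by a cycle with the center in its interior, where $z$ marks the length of the cycle.

\begin{lemma}\label{lem:J}
We have $J_0=\dfrac{2s}{1-2s}$, and $J_p=\dfrac{\bigl((1+t)z(1+s)\bigr)^p}{1-2s}$ for $p=1,2$.
\end{lemma}

\begin{proof}
Give each edge a weight $\eta$, and let $R=\eta(1+3yR^2)$. We use two known counts. The centered maps of type $p$ and outer degree $\ell\equiv p\pmod 2$ have series $\binom{\ell}{(\ell+p)/2}R^{(\ell+p)/2}$; this is Tutte's slicing formula in the form of~\cite[Theorem~1]{CF}. The maps without center and of outer degree two, including the single edge, have series $R-yR^3$; this is Tutte's count of rooted quadrangulations~\cite{Tu}.

Collapsing every maximal lens to an edge shows that each centered map arises uniquely from a lens-free one by replacing its edges with maps of the second kind. Choose $\eta$ so that $R=1+t$. Then $R-yR^3=1$, so these replacements have total weight one. With $u$ marking the outer degree, the lens-free centered maps therefore have series
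\[
L_p=\sum_\ell\binom{\ell}{(\ell+p)/2}(1+t)^{(\ell+p)/2}u^\ell=\frac1\delta\Bigl(\frac{1-\delta}{2u}\Bigr)^p,\qquad\delta=\sqrt{1-4(1+t)u^2}.
\]

Let $L(u)$ be the corresponding series of simple maps without center. In a map with at least one edge, the edge following the marked corner is a bridge or lies on a cycle of the outer boundary. The map consists of this bridge, or of this cycle and its interior, with a further map attached at each outer corner. Hence
\[
L=1+C(uL),\qquad L_p=\one_{p=0}+J_p(uL)+uC'(uL)L_p .
\]
Put $z=uL$, so that $u=z/(1+C(z))$. From $tz^2=s/(1+s)^3$ and~\eqref{eq:Brown} we obtain, in turn,
\begin{gather*}
1+C=\frac{t+s+2ts}{t(1+s)^2},\qquad u^2=\frac{ts(1+s)}{(t+s+2ts)^2},\qquad\delta=\frac{t-s}{t+s+2ts},\\
1-uC'(z)=\frac{d\log u}{d\log z}=\frac{\delta}{1-2s},\qquad\frac{1-\delta}{2u}=(1+t)z(1+s).
\end{gather*}
Substituting these in $J_p=(1-uC')L_p-\one_{p=0}$ gives the result.
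\end{proof}

\begin{proposition}\label{prop:rot}
Let $g$ be a rotation of order $d\geq2$, and let $\ell=2n/d$. According to what lies at the center of the polygon, the $g$-invariant quadrangulations contribute to $\Psi_g(y,\omega)$ the coefficient of $z^\ell$ in
\[
J_0\ \ (\text{vertex}),\qquad\frac{J_1}{1+t}\ \ (\text{edge},\ d=2),\qquad\omega J_2\ \ (\text{face},\ d=2),\qquad\omega J_1\ \ (\text{face},\ d=4).
\]
\end{proposition}

\begin{proof}
These are the only possibilities. If the center is the midpoint of an edge, first open that edge to a face of degree two. The quotient by $g$ is then a centered map of type $0$, $1$, $2$ or $1$, respectively, bounded by a cycle of length $\ell$. Conversely, the $d$-fold branched cover of such a map is bipartite, and we must decide when it has parallel edges.

A lens lifts to parallel edges. In the other direction, parallel edges in different orbits project to distinct edges with the same ends. If the images are loops, they are nested and form a lens. Otherwise they form a $2$-cycle that lifts to a closed curve. This cycle cannot wind around the center, so again it is a lens. Parallel edges in the same orbit are related by a half-turn that exchanges their ends, and hence exchanges the colors. Such a half-turn fixes no vertex and no face of degree four. So this happens only in the edge-centered case, where such pairs correspond to loops in the quotient.

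Thus the quotient must be lens-free, and in the edge-centered case it must also have no loop except the central one. Cutting along the outermost loop shows that $J_1$ is the series of these last maps multiplied by $[z^1]J_1=1+t$.
\end{proof}

\subsection{Reflections}

\begin{proposition}\label{prop:edge}
For an edge reflection $g$ of the $2n$-gon, $\Psi_g(y,x)=[z^n]\,zE/(1-E)$, with $E$ as in~\eqref{eq:YE}.
\end{proposition}

\begin{proof}
The reflection exchanges the colors, so its axis contains no vertex. The axis therefore crosses a sequence of edges $u_0u_0',\dots,u_mu_m'$, with $m\geq1$, and the $m$ invariant faces between them. The vertices $u_i$ are distinct, since the graph is simple.

On one side of this row of faces lies the region between the path $u_0\cdots u_m$ and a boundary path of length $n-1$ with the same ends. Cut it at the common vertices of the two paths. We obtain a nonempty sequence of pieces. Each is a quadrangulation or a single edge, with $i\geq1$ sides on the boundary path and $j\geq1$ sides on the other path. Every such sequence occurs exactly once. One piece has series
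\[
\sum_{m\geq1}q_m\sum_{\substack{i+j=2m\\ i,j\geq1}}z^ix^j=\frac{xC(z)-zC(x)}{z-x}=E(z).\qedhere
\]
\end{proof}

A vertex reflection preserves the colors, so its axis runs along edges and along diagonals of invariant faces. We describe what lies on one side of it.

A \emph{half} is a map in a disk whose boundary cycle consists of an \emph{outer path} of $n\geq1$ edges and an \emph{axis} $v_0,\dots,v_m$, with $m\geq0$. Each step $v_iv_{i+1}$ is an \emph{axis edge} or a \emph{diagonal}. Diagonals are not regarded as edges, and the edges must form a simple graph. The face next to a diagonal is a triangle whose other two sides are edges, and all other faces are bounded by $4$-cycles. We also admit a single edge as a half, with $(n,m)=(2,0)$ or $(1,1)$. A half has weight $z^n$, multiplied by $y$ for each quadrilateral and by $\omega$ for each diagonal. The halves with $m=0$ have series $C(z)$.

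A \emph{shortcut} is an edge, other than an axis edge, that joins two vertices of the axis. If $n\geq2$ and $m\geq1$, then doubling a half along its axis gives a simple graph exactly when there is no shortcut. So if $z^2Y(z)$ denotes the series of shortcut-free halves with $n\geq2$, then
\begin{equation}\label{eq:vertex}
\Psi_g(y,\omega)=[z^n]\bigl(z^2Y-C\bigr)
\end{equation}
for each vertex reflection $g$. We will see that $Y$ specializes to the series in~\eqref{eq:YE}.

\begin{proposition}\label{prop:vertex}
There is a power series $\varepsilon$ in $y$ and $\omega$, with constant term $1$, such that
\begin{equation}\label{eq:peel}
z^2Y-C+z=\varepsilon zY+\omega\bigl(Y-Y(0)\bigr)+\omega CY+\omega zY.
\end{equation}
\end{proposition}

\begin{proof}
Allow shortcuts, and give each axis edge a weight $\varepsilon$. Call a half with $n=1$ a \emph{cap}. The series of caps is $\varepsilon$ plus terms divisible by $y$ or $\omega$, and its coefficients are polynomials in $\varepsilon$. So there is a unique choice of $\varepsilon$ for which the caps have total weight $1$. We make this choice.

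In a half with $n\geq2$, the outermost shortcuts span intervals of the axis with disjoint interiors. Hence each such half arises uniquely from a shortcut-free one by replacing every axis edge with a cap. Gluing along an edge preserves simplicity, so all replacements are allowed. It follows that $z^2Y$ is also the series of \emph{all} halves with $n\geq2$. The left side of~\eqref{eq:peel} is therefore the series of all halves with $m\geq1$.

We sort these halves by the first step $v_0v_1$. If it is a diagonal, let $u$ be the third vertex of its triangle, and remove the diagonal and the interior of the triangle.
\begin{enumerate}
\item[(a)] The step is an axis edge. Transferring it to the outer path gives an arbitrary half with at least two outer edges. This case contributes $\varepsilon zY$.
\item[(b)] The vertex $u$ is interior. What remains is an arbitrary half with $n+2\geq3$ outer edges, whose outer path begins $v_1,u,v_0$. This case contributes $\omega(Y-Y(0))$.
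\item[(c)] The vertex $u$ is on the outer path but not on the axis. Two pieces remain, joined at $u$. The piece containing $uv_0$ is a quadrangulation or a single edge, and has series $C/z$. The other is a half with at least two outer edges, the first being $v_1u$, and has series $zY$. This case contributes $\omega CY$.
\item[(d)] We have $u=v_j$ with $j\geq2$. One piece is a cap with outer edge $v_1v_j$. The other is a half with at least two outer edges, the first being $v_jv_0$. This case contributes $\omega zY$.
\end{enumerate}
Each construction can be reversed. The reversal adds no edge, so it preserves simplicity.
\end{proof}

\subsection{Chords}

Put $K(z)=C(z)/z$. This series counts what can be attached to one side of a block, namely nothing or a quadrangulation, with $z$ marking the exposed sides. A star denotes restriction to chordless quadrangulations.

\begin{lemma}\label{lem:chords}\leavevmode
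\begin{enumerate}
\item Let $J(z)$ be one of the four series in Proposition~\ref{prop:rot}, or the series $\sum_{n\geq2}(dq_n/dt)z^{2n}$. Then $[w^\ell]J^*(w)=[z^\ell]\,J(z)\,(z/K(z))^\ell$.
\item Put $w=K(z)$. With $w$ marking $n$, the chordless quadrangulations invariant under a vertex reflection have series $z^2Y(z)-C(z)+z-w$. For an edge reflection the series is $wE(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a factor independent of $z$, the last series counts quadrangulations with a marked face. So in every case there is a distinguished block, containing the center or the marked face. When the center lies on a chord, we regard that chord as a degenerate block; it accounts for the term $\ell=1$ of the edge-centered series.

Suppose the distinguished block has $\ell$ orbits of sides. The attached pieces contribute $K^\ell$. Moving the root from a side of the block to an exposed side replaces this by $\ell^{-1}z\,\partial_zK^\ell$. Hence $J(z)=J^*(K)\,zK'/K$, and the claim follows by the change of variable $w=K(z)$ in a formal residue.

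(2) For a vertex reflection, the axis may be a single chord, and this contributes $K(z)-z$. Otherwise the axis lies in one block, and the rest is attached to that block in symmetric pairs. This amounts to substituting $K(z)$ for $w$.

For an edge reflection, the cuts in the proof of Proposition~\ref{prop:edge} correspond to the chords that cross the axis. So $zE(z)$ counts the invariant quadrangulations whose axis lies in one block. If this block is a $2n$-gon, pieces are attached to $n-1$ pairs of its sides. Thus $E(z)$ is the chordless series divided by $w$.
\end{proof}

We can now assemble the formula.

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
By Theorem~\ref{thm:MM}(3) and Burnside's lemma, the left side of~\eqref{eq:main} is $\sum_g\Phi_g$. We evaluate each term using Proposition~\ref{prop:weights}.

\emph{The identity and the rotations.} For any series $f$, Lagrange inversion gives
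\[
[z^{2j}]\frac{f(s)}{1-2s}=t^j[s^j]f(s)(1+s)^{3j-1}.
\]
By~\eqref{eq:Brown} we have $dq_n/dt=(1-2t)t^{n-2}\binom{3n-3}{n-2}$, so
\[
\sum_{n\geq2}\frac{dq_n}{dt}z^{2n}=\frac{(1-2t)s^2}{t^2(1+s)^2(1-2s)}.
\]
Together with Lemma~\ref{lem:J}, this shows that for $\Lambda=1+s$,
\[
q_n=a_n,\qquad[z^{2j}]J_0=b_j,\qquad[z^\ell]J_p=(1+t)^pe_\ell\quad(p=1,2;\ \ell\equiv p\bmod2).
\]
In the chordless case, Lemma~\ref{lem:chords}(1) multiplies $f(s)$ by $(1+s)^{-\ell}(1-ts)^{-\ell}$. This replaces $\Lambda=1+s$ with $\Lambda=(1-ts)^{-1}$. There are $\varphi(d)$ rotations of each order $d$ dividing $2n$. Proposition~\ref{prop:rot} now gives every term of~\eqref{eq:main} except the last. Applied to the half-turn of the square, it gives~\eqref{eq:V}.

\emph{The reflections.} Put $y=y(x^2)$ and $\omega=\alpha$ in~\eqref{eq:peel}. Then $t=t_2$, and $Y(0)=U$ by~\eqref{eq:vertex}. The equation becomes
\[
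\bigl(z^2-(\varepsilon+\alpha)z-\alpha-\alpha C(z)\bigr)\,Y(z)=C(z)-z-\alpha U .
\]
Every series here is a power series in $x$ whose coefficients are polynomials in $z$. The first factor is $z^2-z$ modulo $x$, so it has power series roots $z_1\equiv1$ and $z_2\equiv0$. Substituting them gives $C(z_i)=z_i+\alpha U$, and therefore
\[
z_i^2-(\varepsilon+2\alpha)z_i-\alpha(1+\alpha U)=0\qquad(i=1,2).
\]
This proves~\eqref{eq:roots}. It also gives $\varepsilon+\alpha=z_1+z_2-\alpha$, so $Y$ is the series in~\eqref{eq:YE}. There are $n$ reflections of each kind. By~\eqref{eq:vertex}, Proposition~\ref{prop:edge} and Lemma~\ref{lem:chords}(2), they contribute $n[w^n]M(w)$.

\emph{Uniqueness, algebraicity and complexity.} Write $f[z_1,z_2]=(f(z_1)-f(z_2))/(z_1-z_2)$. Any solution of~\eqref{eq:ab}--\eqref{eq:roots} with the stated constant terms has $\alpha=x+O(x^2)$, so $z_2\neq0$. Then~\eqref{eq:roots} implies
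\begin{equation}\label{eq:iterate}
U=(1+\alpha U)K[z_1,z_2],\qquad z_2=-\alpha(1+\alpha U)/z_1,\qquad C[z_1,z_2]=1.
\end{equation}
Modulo $x^2$ we have $K[z_1,z_2]\equiv1$ and $C[z_1,z_2]\equiv z_1+z_2$, identically in $z_1$ and $z_2$. So at $x=0$ the system~\eqref{eq:ab}, \eqref{eq:V}, \eqref{eq:iterate} has an invertible triangular Jacobian in the unknowns $\alpha,\beta,V,U,z_2,z_1$. Its solution is therefore unique. The solution is algebraic because $t(x)$ and $C$ are. Hence $M$ is algebraic, and so is each of its coefficients in $w$.

The system determines its solution one coefficient at a time, and $N(c,n)=0$ for $n>c+1$. So the counts require polynomially many operations on truncated series. The coefficients involved have polynomially many digits, since these series are algebraic.
\end{proof}

\section{Growth of the census}\label{sec:growth}

Since $t(x)=F+t(x)^2$, the series $t(x)$ has nonnegative coefficients. Equation~\eqref{eq:t} can be written as
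\[
\Bigl(1+\frac{t}{x(1+t)^3}\Bigr)(1+t-t^2)(1-x)=2 .
\]
For $0<t<1/2$ and $0<x<1$, the left side has positive derivative in $t$ and negative derivative in $x$. So the equation defines an analytic function $x=\xi(t)$ with $\xi'>0$. By Pringsheim's theorem, $t(x)$ converges for $|x|<\xi(1/2)$, and on the positive axis it is the inverse of $\xi$.

\begin{lemma}\label{lem:rare}
The series $\sum_{n\geq2}n^{-1}\sum_{g\neq1}\Phi_g(x)$ converges at $x=1/6$.
\end{lemma}

\begin{proof}
At $y=1/36$, the equation $t=y(1+t)^3$ gives $t\leq1/32$. At $z=2$ we then have $s\leq1/4$, so $C(2)\leq5$. The same bounds hold for $t=t_2$ at $x=1/6$, because there are no more flype classes than squares.

We first bound the shortcut-free halves. Apply the decomposition of Proposition~\ref{prop:vertex} to them. Case (d) cannot occur, and the remaining half is again shortcut-free. So, coefficientwise,
\[
z^2Y\leq C+(z+\omega)\bigl(Y-Y(0)\bigr)+\omega CY .
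\]
This remains true if the axis has at most $m$ steps on the left side and at most $m-1$ on the right. Put $y=1/36$, $z=2$ and $\omega=3/10$. By induction on $m$ the restricted sums are finite, and each satisfies $\frac15(Y(2)-Y(0))+\frac52Y(0)\leq5$. Letting $m\to\infty$ gives
\begin{equation}\label{eq:bound}
Y(0)\leq2,\qquad Y(2)<\infty\qquad(y=1/36,\ \omega=3/10).
\end{equation}

Next we claim that, for a vertex reflection $g$, coefficientwise,
\begin{equation}\label{eq:major}
\Phi_g(x)\leq\Psi_g\bigl(x^2,\,x+xH_r\bigr).
\end{equation}
It suffices to show that every invariant class can be obtained from an invariant quadrangulation by replacing some invariant faces with classes $\dia+B$, where $B$ is counted by $H_r$ and the north and south corners lie on the axis. We use induction on the number of faces. Lemma~\ref{lem:skeleton} reduces the claim to sums, which we may take to be horizontal. For $g=h$, apply the induction hypothesis to each summand. For $g=v$, flype $\lfloor m/2\rfloor$ of the summands $\dia$ to each end, and the remaining one, if any, to the middle. The summands then pair off into mirror-image classes, apart from a middle part. By Lemma~\ref{lem:sum}, that part is empty, or $\dia$, or a smaller $v$-invariant class, or $\dia+B$ with $B$ invariant under $r$. This proves~\eqref{eq:major}.

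For a series $f$ with nonnegative coefficients, put $\|f\|_j=\sum_{i\leq j}6^{-i}[x^i]f$. We show by induction on $j$ that $\|F_v\|_j\leq1$ and $\|F_r\|_j\leq3/5$. Since $H_g\leq F_g$, these bounds and~\eqref{eq:positive} give
\[
\|x+xH_r\|_{j+1}<3/10,\qquad\|\beta\|_{j+1}\leq1/2 .
\]
Then $\|F_v\|_{j+1}\leq1$ by~\eqref{eq:bound} and~\eqref{eq:major}. By~\eqref{eq:V}, $\|F_r\|_{j+1}\leq\frac1{16}+\frac12(\frac{33}{32})^2<\frac35$. This completes the induction.

By~\eqref{eq:bound} and~\eqref{eq:major}, the vertex reflections now make a finite contribution at $x=1/6$. So do the edge reflections, since $E(1)\leq C(1)/5<1$. For the rotations, $\beta\leq1/2$, the series of Lemma~\ref{lem:J} converge at $z=1$ and $t=t_d$, and there $J_0(1)=O(6^{-d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:rare}, the terms with $g\neq1$ in Burnside's lemma contribute $O(6^c)$ to each of the counts in the theorem.

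(1) We must estimate the coefficients of $A/4$, where $A(x)=\sum_{n\geq2}a_n(t(x))/n$. Define $\sigma(x)$ by
\[
\sigma=G(x,\sigma),\qquad G(x,s)=t(x)(1+s)\Lambda(s)^2,
\]
with $t=t(x)$ in $\Lambda$. By Lagrange inversion,
\[
A'(x)=t'(x)\,\frac{(1-2t)\,\sigma^2}{2t^2(1+\sigma)^2}=\tfrac12F'(x)\Lambda(\sigma)^4 .
\]
The series $G$ has nonnegative coefficients. Its characteristic system $G=s$, $G_s=1$ has the solution $s=\sigma_*$, $x=x_*=\xi(t_*)$, where
\begin{align*}
&\sigma_*=\tfrac12,\quad t_*=\tfrac4{27}&&\text{if }\Lambda=1+s,\\
&4\sigma_*^3+4\sigma_*^2-2\sigma_*-3=0,\quad t_*=\frac1{\sigma_*(3+2\sigma_*)}=0.2720\ldots&&\text{if }\Lambda=(1-ts)^{-1}.
\end{align*}
In both cases $t_*<1/2$ and $t_*\sigma_*<1$, so the solution is interior to the domain of convergence of $G$. All coefficients of $\sigma$ of positive degree are positive. By the smooth implicit-function theorem~\cite[Theorem~VII.3]{FS}, $x_*$ is the only dominant singularity of $\sigma$, and
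\[
\sigma=\sigma_*-\vartheta\sqrt{1-x/x_*}+\cdots,\qquad\vartheta=\sqrt{2x_*G_x/G_{ss}}.
\]
Singularity analysis now gives (1). The growth rate is $1/\xi(t_*)$, and the constant is
\[
\frac{x_*F'(x_*)\,\Lambda(\sigma_*)^3\,\Lambda'(\sigma_*)\,\vartheta}{4\sqrt\pi}.
\]

(2) Cut a fixed quadrilateral off the $2n$-gon by a chord and fill it with a class of squares with $c-n+2$ faces. Dissect the rest by chords in any of $\tau_{n-2}$ ways. This shows that
\[
[x^c]a_n(t(x))\geq\tau_{n-2}\,[x^{c-n+2}]F.
\]
The numbers $\tau_m$ have growth rate $27/4$. The numbers $[x^m]F$ have growth rate $(101+\sqrt{21001})/40>6.14$, by~\cite{ST}. So the right side is at least a constant times $6.1^c$, uniformly in $n$. The relative error is therefore $O(c\,(6/6.1)^c)=O(0.99^c)$.

(3) Let $p_n(x,q)$ count the chordless flype classes of the $2n$-gon, with $q$ marking circle-components, and put $P(x,w,q)=\sum_{n\geq2}p_nw^{2n-1}$. Let $W(x,q)-1$ count the flype classes of all polygons, and let $A(x,q)$ count them with weight $1/n$. A chord is dual to a cut edge of the diagram, so each circle-component lies in one block. Decomposing at the block of the first side, and at the block of a marked face, gives
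\begin{equation}\label{eq:W}
W=1+P(x,W,q),\qquad\partial_xA=\sum_{n\geq2}\frac{\partial_xp_n}{n}\,W^{2n}.
\end{equation}
Let $x_0$ be the radius of convergence of $W(x,0)$, and put $w_0=W(x_0,0)$. By (1), $x_0\geq1/\gamma>0.1$. We will show that $(x_0,w_0)$ is interior to the domain of convergence of $P(x,w,1)$.

Repeatedly adding $\dia$ to $\dia$, horizontally or vertically, produces the rational tangles. They have no circle-components, and by Lemma~\ref{lem:sum} their classes have series $f=x/(1-2x)$. For $n\geq3$ there are two skeletons consisting of a central vertex joined to every second corner. Fill their faces with rational tangles. A circle-component would have to pass around the central vertex through every face, and this is impossible if some face is filled with $\dia$. Hence $p_n(x,0)\geq2f^n-2(f-x)^n$. For $0<x\leq0.106$ this is at least $1.98f^n$, so
\begin{equation}\label{eq:lower}
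P(x,w,0)\geq fw^3+1.98\sum_{n\geq3}f^nw^{2n-1}.
\end{equation}
At $x=0.106$, subtracting the right side from $w$ gives a concave function whose maximum, attained near $w=1.44$, is less than $0.998$. So the first equation of~\eqref{eq:W} has no positive solution there, and $x_0\leq0.106$.

Differentiating that equation shows that $P_w(x,W,0)<1$ for $0<x<x_0$. On the other hand, $wP_w\geq3P+3.96f^3w^5$, and $f\geq1/8$ at $x_0$. Hence $2w_0+3.96\,w_0^5/512\leq3$, which gives $w_0<1.475$.

Finally, for $t<1/2$ and $0<s<1/t$, the definition of $a_n$ gives
\[
p_n(x,1)=O\Bigl(\Bigl(\frac{t(1+s)}{s(1-ts)^2}\Bigr)^{n}\Bigr).
\]
We have $t(0.106)<0.162$. At $t=0.162$ and $s=1.16$, the base of this power is less than $1.475^{-2}$. This proves that $(x_0,w_0)$ is an interior point. It follows that $P$ is analytic on a polydisk containing $(x_0,w_0,0)$.

By Pringsheim's theorem and the implicit function theorem, $P_w(x_0,w_0,0)=1$. At every other point of the circle $|x|=x_0$ we have $|W|<w_0$, hence $|P_w|<1$, so $W$ is analytic there for small $q$. Since $P_x$ and $P_{ww}$ are positive, the Weierstrass preparation theorem gives, near $(x,q)=(x_0,0)$,
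\[
W=W_1(x,q)-W_2(x,q)\sqrt{1-x/x(q)}.
\]
Here $W_1$, $W_2$ and $x(q)$ are analytic, $W_2(x_0,0)>0$, and $x(0)=x_0$. Put
\[
\lambda=-\frac{x'(0)}{x_0}=\frac{P_q}{x_0P_x}.
\]
This is positive because some block has exactly one circle-component. By~\eqref{eq:W}, $x\,\partial_xA$ has an expansion of the same form as $W$. So the leading singular term of $[q^k]\,x\,\partial_xA$ is
\[
-b\binom{1/2}{k}(-\lambda)^k(1-x/x_0)^{1/2-k},
\]
where $b>0$ does not depend on $k$. Singularity analysis gives (3), with $\kappa_0=b/(8\sqrt\pi)$ and $\gamma_0=1/x_0>9.4$. Comparing the case $k=1$ with (1) shows that $\gamma_0<\gamma$.
\end{proof}

\section{Evaluation and results}

Solving~\eqref{eq:ab}--\eqref{eq:roots} term by term gives
\begin{align*}
\alpha&=x+4x^7+6x^8+34x^9+\cdots,&\beta&=x+2x^3+4x^4+10x^5+\cdots,\\
U&=1+x+2x^2+4x^3+10x^4+25x^5+\cdots,&z_1&=1+x-x^2-4x^4-23x^6+\cdots,\\
V&=1+x+2x^2+4x^3+10x^4+21x^5+\cdots,&z_2&=-x-2x^3-10x^5-70x^7-\cdots.
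\end{align*}
Dividing~\eqref{eq:main} by $n$ and summing over $n$ expresses $4N(c)$ and $4N_1(c)$ as sums of contributions from the four kinds of group element. Table~\ref{tab:parts} lists these contributions for the values in Table~\ref{tab:totals}. The agreement with~\cite{MM} at $c=14$ is an independent check on both the formula and the census. The values at $c=15$ come from the formula, and have not been confirmed by generating the tangles.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|r|r|r|r}
&$4N_1(14)$&$4N(14)$&$4N_1(15)$&$4N(15)$\\\hline
identity&$289316257$&$35460245909\frac47$&$1779584352\frac45$&$300408396199\frac1{15}$\\
other rotations&$153277$&$453614\frac37$&$421765\frac15$&$951206\frac{14}{15}$\\
vertex reflections&$1669655$&$3280160$&$5402842$&$10813718$\\
edge reflections&$2123$&$83228$&$3268$&$273992$\\\hline
total&$291141312$&$35464062912$&$1785412228$&$300420435116$
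\end{tabular}
\medskip
\caption{Contributions to Burnside's lemma.}\label{tab:parts}
\end{table}

\end{document}
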